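# How much of Gibrat's law does the Pareto-Zipf law need? An analysis with conditional moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under detailed balance, Gibrat's law is known to produce a Pareto-Zipf tail of firm sizes. That result requires the entire distribution of the growth rate to be independent of size. We require this only of the first $k$ moments of the logarithmic growth rate, and prove that the size distribution then lies between two power laws. We determine the best possible pair of exponents for every $k\ge2$, in closed form for $k\le3$. No exponential moment, Markov property or limiting growth distribution is assumed. We also show that the Pareto-Zipf law and detailed balance do not imply Gibrat's law, contrary to an earlier statement, and we give a valid equivalence in terms of a local Pareto index.

## 1. Introduction

Power laws entered economics with Pareto's study of incomes [1], and the sizes of large firms are now a standard example. If $P_>(x)$ is the fraction of firms larger than $x$, the Pareto-Zipf law reads

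$$P_>(x)\propto x^{-\mu}\qquad (x\ge x_0).\tag{1}$$

Let a firm have sizes $x_1$ and $x_2$ in two successive periods, and put $r=\ln(x_2/x_1)$. Gibrat's law [2] says that the conditional distribution of $r$ does not depend on $x_1$.

Fujiwara, Di Guilmi, Aoyama, Gallegati and Souma [3] linked the two laws without a dynamical model. They assumed detailed balance, the symmetry of the joint distribution of $x_1$ and $x_2$. From Gibrat's law they then derived (1), together with a reflection relation for the density $q$ of $r$:

$$q(-r)=e^{\mu r}q(r).\tag{2}$$

Gibrat's law imposes infinitely many conditions, whereas empirical tests of it mostly concern the mean and the variance. We ask what remains true when only the moments $m_j=E[r^j\mid x_1]$, $j\le k$, are independent of size. Our main result is that, under detailed balance,

$$c\,(y/x)^{-\overline\mu_k}\;\le\;\frac{P_>(y)}{P_>(x)}\;\le\;C\,(y/x)^{-\underline\mu_k}\qquad(x_0\le x\le y).\tag{3}$$

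The exponents and constants depend only on $m_1,\dots,m_k$, and neither exponent can be improved. For three moments,

$$\underline\mu_3=\frac{2|m_1|}{m_2}\,\frac{\operatorname{artanh}z_1}{z_1},\quad 
\overline\mu_3=\frac{2|m_1|}{m_2}\,\frac{\operatorname{artanh}z_2}{z_2},\qquad 
z_1=\frac{|m_1|}{\sqrt{m_2}},\quad z_2=\frac{\sqrt{m_1m_3}}{m_2},\tag{4}$$

with $\overline\mu_3=\infty$ if $z_2\ge1$. In an example with 14% volatility, the two exponents differ by less than 1%.

Section 2 reviews earlier work and section 3 fixes the setting. Section 4 studies the current of firms across a size threshold. Section 5 proves (3) and its optimality, and then examines the converse and the role of detailed balance. Section 6 is a summary.

## 2. Gibrat and Pareto-Zipf Laws in Earlier Work

The kinematic argument of [3] was extended by Ishikawa and coauthors, who treated a drifting Pareto index [4] and size-dependent growth in the middle range of sizes [5,6]. These works assume either Gibrat's law or a specified functional form for the conditional density of $r$.

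A second line of work starts from dynamics. Kesten [7] and Goldie [8] obtained Pareto tails for random multiplicative recursions, and Beare and Toda [9] allowed for switching types. Denisov, Korshunov and Wachtel [10] obtained exact tails for integer-valued Markov chains whose jump distributions converge at infinity. These results do not need detailed balance. They do need exponential moments of $r$, and a growth distribution that is fixed or has a limit.

Drift conditions likewise give power-law bounds when $r$ has exponential moments [11]. With polynomial moments of $r$ they control only powers of $\ln x$ [12]. For diffusions, the drift and variance determine the size distribution exactly [13]. The prefactor $2|m_1|/m_2$ in (4) corresponds to this diffusion formula.

The closest methods come from the theory of exchangeable pairs. Chatterjee [14] derived concentration inequalities from antisymmetric functions of such a pair, and we use the same device. Chatterjee, Fulman and Röllin [15] showed that nearly constant first and second conditional moments give an approximately exponential law. Their error is additive and does not vanish in the tail, so it does not control the Pareto index.

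For a single distribution satisfying (2), sharp moment inequalities are known from the study of fluctuation theorems [16,17]. The expression for $\underline\mu_3$ is the mean-variance inequality of that literature, solved for the index. The same expression appears in a bound of Gouëzel, Mathéus and Maucourant [18] for random walks on groups. In our setting the conditional distributions need not satisfy (2), and they may keep changing with size. What we add is the passage from finitely many conditional moments to optimal two-sided bounds on the size distribution.

## 3. Setting

Write $S=\ln x_1$, $T=\ln x_2$, $r=T-S$ and $s_0=\ln x_0$. Put $N(b)=\Pr(S>b)=P_>(e^b)$, and assume $N(b)>0$ for every $b$.

The symbol $E[X;\mathcal E]$ denotes the expectation of $X1_{\mathcal E}$. The symbols $E_s$ and $\Pr_s$ denote conditioning on $S=s$, and statements about them hold for almost every $s$. We write $f\asymp g$ if $f/g$ lies between two positive constants.

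We use four properties.

- **(A) Detailed balance.** $(S,T)$ and $(T,S)$ have the same distribution.
- **(B) Pareto-Zipf law.** Eq. (1) holds.
- **(C) Gibrat's law.** The distribution of $r$ given $S=s$ is the same for all $s>s_0$.
- **(C$_k$) Gibrat's law to order $k$.** We have $E_s r^j=m_j$ for $1\le j\le k$ and all $s>s_0$. Also $E[|r|^k;S>s_0]<\infty$, and $r$ is not confined to a finite set on $\{S>s_0\}$.

The last clause is automatic when densities exist, as in [3]. Property (A) is needed only for pairs in which at least one size exceeds $x_0$.

## 4. Firm Growth across a Threshold

### 4.1 Currents

**Lemma 1.** Assume (A). Let $F(s,t)=-F(t,s)$, and define the current $J(b)=E[F(S,T);S\le b<T]$. If $a\le b$ and $F$ is integrable on $\{\min(S,T)\le b,\ \max(S,T)>a\}$, then

$$J(b)-J(a)=E[F;\,a<S\le b].\tag{5}$$

If $F$ is integrable on $\{S>b\}$, then $J(b)=-E[F;S>b]$.

[Proof] By (A), the pairs with both $S$ and $T$ in $(a,b]$ contribute zero. Exchanging $S$ and $T$ on $\{T\le a<S\le b\}$ gives

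$$E[F;a<S\le b]=E[F;a<S\le b<T]-E[F;S\le a<T\le b].$$

Adding $E[F;S\le a,\,T>b]$ to both terms on the right gives (5). For the second claim, the pairs with $S,T>b$ contribute zero, and we exchange $S$ and $T$ on $\{T\le b<S\}$. [Q.E.D.]

### 4.2 Test polynomials

For $\lambda>0$ and $y\ge0$ define

$$\theta_\lambda(y)=\sqrt y\,\tanh\frac{\lambda\sqrt y}{2}=\frac4\lambda\sum_{i\ge0}\frac{y}{y+\xi_i},\qquad \xi_i=\Big(\frac{(2i+1)\pi}{\lambda}\Big)^2 .\tag{6}$$

The series is the partial fraction expansion of $\tanh$. It shows that $\theta_\lambda$ is increasing and concave in $y$. Also $\theta_\lambda(y)\le\lambda y/2$, and $\theta_\lambda(y)/\sqrt y\to1$ as $y\to\infty$.

Write a real polynomial of degree at most $k$ as $p(r)=U(r^2)+rV(r^2)$. Define three closed convex cones, with all inequalities understood on $[0,\infty)$:

$$\mathcal P_\lambda=\{p:U\ge\theta_\lambda V\},\qquad 
\mathcal P^+_\lambda=\{p\in\mathcal P_\lambda:V\ge0\},\qquad 
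\mathcal P^-_\lambda=\{p\in\mathcal P_\lambda:V\le0\}.$$

**Lemma 2.** Assume (A) and $E[|r|^k;S>s_0]<\infty$. Let $p\in\mathcal P_\lambda^+\cup\mathcal P_\lambda^-$ have $V\not\equiv0$, and suppose $E_sp(r)\le0$ for $s>s_0$. Put $v=|rV(r^2)|$ and $\Phi(b)=E[v;S\le b<T]$. Let $s_0\le a\le b$.

(i) If $p\in\mathcal P^+_\lambda$ and $E[v;\,r>K,\,S\le b<T]\le\Phi(b)/2$, then
$$\Phi(b)\le4e^{\lambda K}e^{-\lambda(b-a)}\Phi(a).$$

(ii) If $p\in\mathcal P^-_\lambda$, then
$$\Phi(b)\ge c\,e^{-\lambda(b-a)}\Phi(a),$$
where $c>0$ depends only on $p$ and $\lambda$.

[Proof] Let $W=|V(r^2)|$, and apply Lemma 1 to

$$F=\frac{2rW}{e^{-\lambda S}+e^{-\lambda T}}=e^{\lambda S}\big(r+\theta_\lambda(r^2)\big)W .$$

The integrability condition holds because $|F|\le2e^{\lambda\min(S,T)}v$. For $r>0$ we have $e^{\lambda S}v\le F\le2e^{\lambda S}v$. So, for every $K>0$,

$$e^{\lambda(b-K)}E[v;\,r\le K,\,S\le b<T]\le J(b)\le2e^{\lambda b}\Phi(b).\tag{7}$$

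Put $d=U(r^2)-\theta_\lambda(r^2)V(r^2)\ge0$. Since $p=d+(r+\theta_\lambda)V$, the hypothesis gives

$$E_s[(r+\theta_\lambda)V]\le-E_sd\le0.\tag{8}$$

(i) Here $W=V$, so (5) and (8) give $J(b)\le J(a)$. The claim follows from the left side of (7) at $b$ and the right side at $a$.

(ii) Here $W=-V$. The degrees of $U(r^2)$ and $rV(r^2)$ have opposite parity, so $U/v$ tends to $0$ or $\pm\infty$ as $|r|\to\infty$. The limit $-\infty$ is excluded by $d\ge0$. Hence $d/v$ tends to $1$ or $\infty$, and we can fix $K$ such that $d\ge v/2$ for $|r|>K$. By (5), (8) and (A),

$$J(b)-J(a)\ge e^{\lambda a}E[d;\,T\le a<S\le b]\ge\tfrac12e^{\lambda a}E[v;\,r>K,\,S\le a<T\le b].$$

Add the left side of (7) at $a$. With $c_0=\min(\frac12,e^{-\lambda K})$ this gives

$$J(b)\ge c_0e^{\lambda a}E[v;\,S\le a<T\le b]\ge c_0e^{\lambda a}\big(\Phi(a)-\Phi(b)\big).$$

The right side of (7) now yields $\Phi(a)\le(1+2/c_0)e^{\lambda(b-a)}\Phi(b)$. [Q.E.D.]

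## 5. Pareto-Zipf's Law and Gibrat's Law to Finite Order

Let $L$ be the linear functional with $L(1)=1$ and $L(r^j)=m_j$. The exponents in (3) are

$$\begin{aligned}
\underline\mu_k&=\sup\{\lambda>0: L(p)\le0\text{ for some nonzero }p\in\mathcal P^+_\lambda\},\\
\overline\mu_k&=\inf\{\lambda>0: L(p)\le0\text{ for some nonzero }p\in\mathcal P^-_\lambda\},
\end{aligned}\tag{9}$$

with $\inf\emptyset=\infty$.

### 5.1 (A)+(C$_k$) → two power laws

**Theorem 1.** Assume (A) and (C$_k$) with $k\ge2$. Then $0<\underline\mu_k<\infty$ and $\underline\mu_k\le\overline\mu_k$. Moreover (3) holds with positive constants depending only on $m_1,\dots,m_k$. If $\overline\mu_k=\infty$, the left inequality is omitted.

[Proof] We begin with two facts.

(a) If $p\ge0$ on $\mathbb R$ and $p\not\equiv0$, then $L(p)=E[p(r)\mid S>s_0]>0$. This holds because $r$ is not confined to the zeros of $p$.

(b) Let $V\ge0$ on $[0,\infty)$, $V\not\equiv0$, and put $\ell=-L(rV(r^2))$. Then

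$$\Phi(b)=\ell N(b)\quad(b\ge s_0),\qquad \ell>0.\tag{10}$$

The identity is Lemma 1 with $F=rV(r^2)$, and it gives $\ell\ge0$. If $\ell=0$, then $v=0$ almost surely on $\{S\le b<T\}$ and $\{T\le b<S\}$, for every rational $b>s_0$. These events cover $\{S>s_0,\,r\ne0\}$, so $r$ would be confined to a finite set. In particular, $m_1<0$.

*Upper bound.* The polynomial $r+\lambda r^2/2$ lies in $\mathcal P_\lambda^+$, so $\underline\mu_k\ge2|m_1|/m_2>0$. Take $\lambda_n\to\underline\mu_k$ and $p_n\in\mathcal P^+_{\lambda_n}$ with unit coefficient norm and $L(p_n)\le0$. A subsequence converges to some $p\ne0$ with $L(p)\le0$ and $V\ge0$.

If $\underline\mu_k=\infty$, then $U(y)\ge\sqrt y\,V(y)$, so $p\ge0$, which contradicts (a). Thus $\underline\mu_k$ is finite and $p\in\mathcal P^+_{\underline\mu_k}$. By (a) again, $V\not\equiv0$.

The inequality $U\ge\theta_{\underline\mu_k}V$ and parity force the degree of $rV(r^2)$ to be smaller than the degree $2n\le k$ of $U(r^2)$. By (A), for $K\ge1$,

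$$E[v;\,r>K,\,S\le b<T]\le E[v;\,|r|>K,\,S>b]\le C\,m_{2n}N(b)/K .$$

By (10), this is at most $\Phi(b)/2$ for a large $K$ independent of $b$. Lemma 2(i) and (10) give the right side of (3).

*Lower bound.* Let $\lambda$ belong to the second set in (9). The corresponding polynomial has $V\not\equiv0$ by (a). Lemma 2(ii), with (10) applied to $-V$, gives $N(b)\ge ce^{-\lambda(b-a)}N(a)$. Comparing with the upper bound as $b\to\infty$ shows that $\lambda\ge\underline\mu_k$. Hence $\overline\mu_k\ge\underline\mu_k>0$. If $\overline\mu_k$ is finite, the compactness argument above shows that the infimum is attained, and we take $\lambda=\overline\mu_k$. [Q.E.D.]

**Corollary 1.** We have $\underline\mu_2=\underline\mu_3$ and $\overline\mu_2=\infty$, and (4) holds.

[Proof] By (a), only polynomials with $V\not\equiv0$ matter. For $k\le3$, such an element of $\mathcal P^+_\lambda$ has constant $V$, say $V=1$, and affine $U$. Then

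$$L(p)=U(m_2)+m_1\ge\theta_\lambda(m_2)-|m_1|,$$

with equality when $U$ is the tangent to $\theta_\lambda$ at $m_2$. Solving $\theta_\lambda(m_2)=|m_1|$ gives the first formula in (4).

An element of $\mathcal P^-_\lambda$ has $V=-(\alpha+\gamma y)$ with $\alpha,\gamma\ge0$, and $U=u_0+u_1y$ with $u_0\ge0$. If $k=2$, then $\gamma=0$. This forces $u_1\ge0$ and $L(p)>0$, so $\overline\mu_2=\infty$.

Let $k=3$. By (10), $m_3<0$. Put

$$y_*=m_3/m_1,\qquad \Delta=|m_1|-m_2\,\theta_\lambda(y_*)/y_* .$$

Then $\Delta\le0$ exactly when $z_2<1$ and $\lambda\ge\lambda_*$, where $\lambda_*$ is the second expression in (4).

The function $y/\theta_\lambda(y)=\sqrt y\coth(\lambda\sqrt y/2)$ is positive, increasing and concave, by the partial fraction expansion of $\coth$. Take $\alpha+\gamma y$ to be its tangent at $y_*$, and take $U=-y$. This gives $p\in\mathcal P^-_\lambda$ with $L(p)=\Delta\,y_*/\theta_\lambda(y_*)$. Hence $\overline\mu_3\le\lambda_*$ when $z_2<1$.

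Since $\underline\mu_3\le\overline\mu_3$ and $z^{-1}\operatorname{artanh}z$ is increasing, we get $z_1\le z_2$. This is also clear when $z_2\ge1$, and it means $m_2\le y_*$. For any $p\in\mathcal P^-_\lambda$ with $V\not\equiv0$, the inequality $U\ge\theta_\lambda V$ at $y_*$ now gives

$$L(p)\ge u_0(1-m_2/y_*)+(\alpha+\gamma y_*)\Delta .$$

The right side is positive when $\Delta>0$. This proves the second formula. [Q.E.D.]

For an example, take the tent-shaped density $q\propto e^{-r/2-\tau|r|}$ with $\tau^2=99.25$. It satisfies (2) with $\mu=1$, and its moment generating function is $99/(99+z-z^2)$. Hence

$$m_1=-\frac1{99},\qquad m_2=\frac{200}{99^2},\qquad m_3=-\frac{1194}{99^3}.$$

Eq. (4) gives $0.9916<\underline\mu_3$ and $\overline\mu_3<1.0001$. These bounds apply to every economy in detailed balance that has these three conditional moments, however its growth distribution otherwise varies with size.

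### 5.2 (A)+(C$_k$) → anything more?

If $\underline\mu_k=\overline\mu_k$, the two exponents in (3) match. Otherwise the next theorem shows that the whole interval between them is needed.

**Theorem 2.** Let $m_1,\dots,m_k$ be as in Theorem 1, with $\underline\mu_k<\overline\mu_k$.

(i) For each $\lambda\in(\underline\mu_k,\overline\mu_k)$, there is a joint density with these moments that satisfies (A), (C), and (B) with index $\lambda$.

(ii) For each compact interval $I\subset(\underline\mu_k,\overline\mu_k)$ there is $\delta>0$ with the following property. For every $\delta$-Lipschitz function $\lambda:\mathbb R\to I$, there is a joint density satisfying (A) and (C$_k$) with these moments, in which the density of $S$ on $(s_0,\infty)$ is proportional to $f(s)=\exp(-\int_0^s\lambda)$.

[Proof] (i) The Appendix shows that $\mathcal P_\lambda=\mathcal P^+_\lambda+\mathcal P^-_\lambda$. By (9), therefore, $L>0$ on $\mathcal P_\lambda\setminus\{0\}$.

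Consider the functions $q(r)=e^{-\lambda r/2}h(r)$, where $h\ge0$ is even, bounded and compactly supported. For these,

$$\int p\,q\,dr=\int(U-\theta_\lambda V)(r^2)\,q\,dr .$$

So the functionals $p\mapsto\int pq$ form a convex cone whose dual cone is $\mathcal P_\lambda$. By the bipolar theorem, a functional that is positive on $\mathcal P_\lambda\setminus\{0\}$ is interior to the closure of this cone. By convexity it belongs to the cone itself. Thus $L(p)=\int pq$ for some such $q$.

The function $e^{-\lambda s}q(t-s)$ is symmetric in $s$ and $t$. Restricting it to $\max(s,t)>s_0$ and normalizing gives the required density.

(ii) Let $\lambda_0=\min I$. For $K\ge1$, choose bounded functions $\phi_0,\dots,\phi_k$ supported in $[-K-1,-K]$, with $\int r^i\phi_j=\delta_{ij}$ and $\sup|\phi_j|\le CK^k$. They are obtained by translating a fixed dual basis and applying the binomial theorem. On bounded functions $u=(u_0,\dots,u_k)$ define

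$$(\Gamma u)_i(s)=\sum_j\int\frac{f(s+r)}{f(s)}\,u_j(s+r)\,\phi_j(-r)\,r^i\,dr .$$

In the supremum norm, $\|\Gamma\|\le CK^{2k}e^{-\lambda_0K}$. Fix $K$ so that $\|\Gamma\|\le\frac12$.

The pairs $(\lambda,p)$ with $\lambda\in I$, $p\in\mathcal P_\lambda$ and $\|p\|=1$ form a compact set on which $L>0$. So, for some $\eta>0$, the functional

$$L(p)-\eta\int_{|r|\le K+1}p(r)e^{-\lambda r/2}\,dr$$

is positive on this set. By the argument for (i), each $\lambda\in I$ has a function $h_\lambda$ that reproduces the moments and satisfies $h_\lambda\ge\eta$ on $|r|\le K+1$.

Fix $\epsilon>0$. Combine finitely many $h_\lambda$ by a Lipschitz partition of unity on $I$. We obtain a bounded function $h(\lambda,r)\ge0$ with these properties:

- it is even and compactly supported in $r$, and uniformly Lipschitz in $\lambda$;
- it is at least $\eta$ on $|r|\le K+1$;
- $|\int r^je^{-\lambda r/2}h(\lambda,r)\,dr-m_j|\le\epsilon$ for $0\le j\le k$, where $m_0=1$.

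Put

$$\rho_0(s,t)=\sqrt{f(s)f(t)}\;h\big(\lambda(\tfrac{s+t}2),\,t-s\big).$$

For small $\delta$, we have $\int r^j\rho_0(s,s+r)\,dr=f(s)(m_j-\zeta_j(s))$ with $\|\zeta\|\le2\epsilon$. Solve $(1+\Gamma)u=\zeta$, so that $\|u\|\le4\epsilon$, and define

$$\rho(s,t)=\rho_0(s,t)+\sum_j\big[f(s)u_j(s)\phi_j(t-s)+f(t)u_j(t)\phi_j(s-t)\big].$$

Then $\rho$ is symmetric, and $\int r^j\rho(s,s+r)\,dr=m_jf(s)$ exactly.

The correction is supported on $K\le|t-s|\le K+1$. There it is at most $C'\epsilon\sqrt{f(s)f(t)}$ in absolute value, with $C'$ depending only on $k$, $K$ and $I$. Choosing $\epsilon<\eta/C'$ makes $\rho\ge0$. Restrict and normalize as in (i). [Q.E.D.]

Part (i) shows that neither exponent in (3) can be improved. In part (ii), $\lambda(s)$ may spend longer and longer stretches at the two ends of $I$. Then $\ln P_>(x)/\ln x$ has no limit, so (3) cannot be replaced by a single power law with an unknown index.

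The interval closes as $k$ grows.

**Corollary 2.** Let $q$ be a probability density satisfying (2) with $\mu>0$ and determined by its moments. For these moments, $\underline\mu_k\uparrow\mu$ and $\overline\mu_k\downarrow\mu$.

[Proof] The intervals are nested by (9). They contain $\mu$, by Theorem 1 applied to $e^{-\mu s}q(t-s)$, restricted and normalized as above. Suppose some $\lambda\ne\mu$ were interior to all of them. Theorem 2(i) would give densities $q_k$ that satisfy (2) with index $\lambda$ and share the first $k$ moments of $q$. By the method of moments, $q_k\to q$ weakly. Then $q$ would satisfy (2) with two different indices, which is impossible. [Q.E.D.]

### 5.3 (A)+(B) → (C)?

It is stated in [3] that (A) and (B) imply (C), although the calculation there yields only a symmetry constraint. The implication is false, even if (C$_k$) is added.

To see this, start from $e^{-\lambda s}q(t-s)$ with $q$ bounded below on $[-1,1]$, as constructed above. Let $\phi\ne0$ be a step function supported in $[0,\frac12]$ and orthogonal to all polynomials of degree at most $k$. For small $\epsilon>0$, add

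$$\epsilon\sum_{n>s_0}e^{-\lambda n}\phi(s-n)\phi(t-n),$$

where $n$ runs over integers. Positivity, symmetry, the marginal and the first $k$ conditional moments are all preserved. For large $s$, the conditional distribution of $r$ is a nonconstant periodic function of $s$. So (C) fails, even asymptotically.

A valid equivalence involves a single statistic. Let

$$D(s)={\Pr}_s(r<0)-{\Pr}_s(r>0)$$

be the excess of shrinking over growing firms. If $D(s)>0$ and $\Pr_s(r>0)>0$, there is a unique *local index* $\mu(s)\in(0,\infty)$ such that

$$E_s\tanh\frac{\mu(s)|r|}{2}=D(s).\tag{11}$$

Indeed, the left side increases continuously from $0$ to $\Pr_s(r\ne0)$ as the index goes from $0$ to $\infty$.

**Theorem 3.** Assume (A). Suppose that $D(s)\ge D_0>0$ and $\Pr_s(|r|>K)\le D_0/2$ for $s>s_0$. Suppose also that $\mu(s)$ exists and has bounded variation on $(s_0,\infty)$. Then

$$P_>(x)\asymp\exp\Big(-\int_{s_0}^{\ln x}\mu(s)\,ds\Big)\qquad(x\ge x_0).$$

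In particular, $P_>(x)\asymp x^{-\mu}$ if and only if $\int_{s_0}^b(\mu(s)-\mu)\,ds$ is bounded in $b$.

[Proof] Eq. (11) and $\tanh z\le z$ give $\mu(s)\ge\lambda_0:=D_0/K$. Extend $\mu(s)$ below $s_0$ by its limit at $s_0$. Put $w(b)=\int_{s_0}^b\mu(s)\,ds$, which is Lipschitz. Apply Lemma 1 to

$$F=\frac{2\operatorname{sgn}r}{e^{-w(S)}+e^{-w(T)}}=e^{w(S)}\Big[\operatorname{sgn}r+\tanh\frac{|w(T)-w(S)|}2\Big].$$

Lemma 1 with $\operatorname{sgn}r$ in place of $F$ gives $D_0N(b)\le\Pr(S\le b<T)\le N(b)$. By (A), the pairs with $r>K$ contribute at most $D_0N(b)/2$ to this probability. As in (7), it follows that $J(b)\asymp e^{w(b)}N(b)$.

By (11),

$$e^{-w(s)}E_sF=E_s\Big[\tanh\frac{|w(s+r)-w(s)|}{2}-\tanh\frac{\mu(s)|r|}2\Big].$$

Let $\nu$ be the finite measure generated by the variation function of $\mu(\cdot)$. Both arguments of $\tanh$ are at least $\lambda_0|r|/2$, and they differ by at most $\frac12|r|\,\nu([s-|r|,s+|r|])$. Since $\tanh'z\le4e^{-2z}$, the bracket is bounded in absolute value by

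$$2|r|e^{-\lambda_0|r|}\,\nu([s-|r|,s+|r|])\le C\int e^{-\lambda_0|u-s|/2}\,\nu(du).$$

Let $\epsilon_n$ be the supremum of the right side over $n\le s\le n+1$. Then $\sum_n\epsilon_n<\infty$, and (5) gives

$$|J(n+1)-J(n)|\le\epsilon_ne^{w(n+1)}N(n)\le C'\epsilon_nJ(n).$$

Every $J(n)$ is positive, so $J(n)$ has a positive finite limit. Hence $N(n)\asymp e^{-w(n)}$. Monotonicity of $N$ extends this to all $b\ge s_0$. [Q.E.D.]

Theorem 3 needs no moments of $r$, and it covers Gibrat's law. Under (A) and (C), the argument for (10) shows that $D$ is a positive constant unless $r=0$ for all large firms. Upward moves then occur, as reversals of downward moves between large sizes. So $\mu(s)$ exists and is constant.

The variance may also decay as a power of size, as observed by Stanley et al. [19]. In that case we obtain the diffusion formula of [13] for the exponent, while allowing jumps.

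**Corollary 3.** Assume (A) and $E[|r|^3;S>s_0]<\infty$, and write $m_j(s)=E_sr^j$. Suppose that, as $s\to\infty$,

$$m_2(s)=e^{-2\beta s+o(s)},\qquad -\frac{2m_1(s)}{m_2(s)}\to\kappa,\qquad \frac{m_3(s)}{m_2(s)}\to0,$$

where $\kappa>2\beta>0$. Then $\ln P_>(x)/\ln x\to-(\kappa-2\beta)$.

[Proof] Put $G(b)=E[m_2(S);S>b]$. For $0<\lambda<\kappa$, take $p=r+\lambda r^2/2\in\mathcal P_\lambda^+$. For $\lambda>\kappa$, take $p=-r^2-r(2/\lambda+\lambda r^2/6)$, which lies in $\mathcal P^-_\lambda$ because $z\coth z\le1+z^2/3$.

In both cases $E_sp\le0$ for large $s$, and $\Phi\asymp G$ for large $b$ by Lemma 1. In the first case the pairs with $r>K$ contribute at most $G(b)/K$ to $\Phi(b)$. Lemma 2 therefore gives $G(b)=e^{-\kappa b+o(b)}$. The claim follows from

$$\frac{G(b)}{\sup_{s>b}m_2(s)}\le N(b)\le\sum_{n\ge0}\frac{G(b+n)}{\inf_{b+n<s\le b+n+1}m_2(s)} .$$

[Q.E.D.]

### 5.4 (C$_k$) → (3) without (A)?

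Stationarity cannot replace detailed balance in Theorem 1. Let $\chi$ have a density on $[-1,\infty)$, a negative mean, and $\Pr(\chi>b)=e^{-\sqrt b}$ for large $b$. The recursion $T=\max(S+\chi,0)$ has a stationary distribution [20]. Above $s_0=1$, it satisfies (C), and (C$_k$) for every $k$. Yet $N(b)\ge\Pr(\chi>b)$, so $P_>(x)$ decays more slowly than every power of $x$.

## 6. Summary

Under detailed balance, finitely many size-independent moments of the growth rate confine the firm-size distribution between two power laws. Two moments give the upper bound. The lower bound needs at least three, and three suffice when $m_1m_3<m_2^2$. For every $k$ the exponents (9) are optimal, and every sufficiently slowly varying slope in a compact range strictly between them occurs. For a growth density determined by its moments, both exponents converge to the index in the reflection relation of [3].

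The Pareto-Zipf law and detailed balance do not imply Gibrat's law. Under the hypotheses of Theorem 3, a power-law tail up to constant factors is equivalent to a bounded cumulative deviation of the local index from a constant. We have analyzed no data, and whether the hypotheses hold for a given population of firms remains an empirical question.

## Appendix. Splitting the cone of test polynomials

We prove that $\mathcal P_\lambda=\mathcal P^+_\lambda+\mathcal P^-_\lambda$. The proof combines two classical arguments: zero counting for Chebyshev systems [21], and the orthogonality of denominators of multipoint Padé approximants [22].

Since $\theta_\lambda$ is not rational, the closed cone $\mathcal P_\lambda$ contains no line. It is therefore generated by its extreme rays. Let $p$, of degree $j$, span such a ray. It suffices to show that $V$ does not change sign on $[0,\infty)$, and we may assume $V\not\equiv0$.

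The function $g=U-\theta_\lambda V$ is nonnegative and analytic on $[0,\infty)$. It is asymptotic to a positive multiple of $y^{j/2}$.

We claim that $g$ has at least $j$ zeros in $[0,\infty)$, counted with multiplicity. Suppose it has fewer. Consider the polynomials $\tilde p$ of degree at most $j$ whose functions $\tilde g$ vanish at these zeros to at least the same orders. They form a space of dimension at least two, so we may choose $\tilde p$ not proportional to $p$. The ratio $\tilde g/g$ is bounded on $[0,\infty)$. Hence $p\pm\epsilon\tilde p\in\mathcal P_\lambda$ for small $\epsilon$, which contradicts extremality.

Let $\omega$ be the monic polynomial of degree $j$ formed from $j$ of these zeros. Put $n=\lfloor(j-1)/2\rfloor$, so that $\deg V\le n$. If $n=0$, then $V$ is constant and we are done. Otherwise let $H$ be any polynomial of degree at most $n-1$.

By (6), the only poles of $Hg/\omega$ in the complex plane are at the points $-\xi_i$. On the circles $|y|=(2\pi M/\lambda)^2$, $M=1,2,\dots$, the function $\tanh(\lambda\sqrt y/2)$ is uniformly bounded. On these circles, therefore,

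$$Hg/\omega=O(|y|^{\,n-1-j/2})=O(|y|^{-3/2}).$$

The contour integrals tend to zero, and the residue theorem gives

$$\sum_{i\ge0}\frac{\xi_i}{\omega(-\xi_i)}\,V(-\xi_i)H(-\xi_i)=0 .$$

The weights $\xi_i/\omega(-\xi_i)$ all have the same sign, because the zeros of $\omega$ are nonnegative.

If $V$ changed sign fewer than $n$ times on $(-\infty,0)$, we could choose $H$ with simple zeros at exactly those sign changes. All terms of the sum would then have one sign, and all but finitely many would be nonzero, which is a contradiction. Thus $V$ has $n$ negative zeros. Since $\deg V\le n$, it has none in $[0,\infty)$. [Q.E.D.]
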